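# Sharp Bounds on Temporal Correlations in Neutrino Oscillations with Scalar NSI

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scalar non-standard interactions (NSI) were found numerically to raise the Leggett-Garg-type parameter $K_3$ at DUNE by about 10%, with $K_3>1$ read as evidence of non-classicality. We show that $K_3\le1$ is not a classical bound for three-flavor appearance, and we derive the correct one. Every stationary Markov process on three flavors obeys $P_{\mu e}(\lambda L)\le g\big(\lambda g^{-1}(P_{\mu e}(L))\big)$ for all $\lambda\ge1$, where $g(x)=1-(1+x)e^{-x}$. The condition is also sufficient when the probability rises between the two baselines, and it gives the sharp limit $K_3\le\frac12+\ln2$. For arbitrary scalar NSI we determine when the new inequality is violated at short baselines and at high energies. We also prove the sharp quantum bound $K_3\le\sqrt{9-8P_{ee}}$, which turns a value of $K_3$ above the standard ceiling into a lower bound on the scalar couplings. For the DUNE baseline we exhibit a coupling that triples the violation of the new inequality.

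## I. Introduction

Leggett-Garg inequalities test whether a system evolves through definite states [1]. A neutrino cannot be measured twice, so oscillation studies use Leggett-Garg-type inequalities (LGtI), which assume stationary Markov evolution in place of noninvasive measurement [2,3].

Tests based on survival probabilities began with MINOS data [4] and now include comparisons with explicit two-state classical models [5]. Other recent work treats two-flavor correlators in matter [6] and three-flavor no-signaling-in-time conditions [7]. Naikoo et al. [8] introduced an LGtI for the appearance channel $\nu_\mu\to\nu_e$. Leggett-Garg parameters have also been studied with vector NSI [9,10].

Scalar NSI correct the neutrino mass matrix [11], and analytic approximations to the resulting probabilities are available [12,13]. Yadav and Alok [14] were the first to study their effect on quantum correlations. Varying one coupling at a time, they found numerically that $K_3$ exceeds 1 above about 4 GeV at DUNE, and that $\eta_{e\tau}$ raises it by about 10%. They obtained no constraint on the couplings, because standard oscillations already give $K_3>1$.

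We improve this analysis in three ways.

1. We find the exact classical boundary for a rising appearance probability, at any pair of baselines (Theorem 1). It replaces the bound used in Refs. [8,14], which classical three-flavor processes violate.
2. We locate violations of the new inequality with all scalar couplings and phases present at once (Theorem 2).
3. We obtain a sharp quantum ceiling on $K_3$, and from it a bound on the couplings (Theorem 3).

Theorem 1 is related to extremal properties of the Erlang distribution among absorption times of Markov chains [15–17] and among sums of exponential variables [18]. Those results concern distribution functions. Here the target flavor can be left again, so the probability may fall or oscillate. We have not found the inequality for this case in the literature. We do not treat spatial correlations, for which exact CHSH criteria are given in Ref. [19].

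Section II derives the classical inequality. Section III gives the oscillation formalism and the results for scalar NSI. Section IV applies them to DUNE, and Sec. V concludes.

## II. Measures of Temporal Non Locality

***Leggett-Garg-type inequality.*** Write $p(t)=P_{\mu e}(t)$, with $t$ the distance travelled. The parameter of Refs. [8,14] is

$$K_3=1+2p(2L)-4p(L).\tag{1}$$

We call a model *classical* if the neutrino always has one of the three flavors and changes from $i$ to $j$ at a constant rate $q_{ij}\ge0$. The rates may depend arbitrarily on energy and on the medium. These are the Markov and stationarity assumptions behind the LGtI [3], applied to three flavors.

In such a model,

$$p(2L)=p(L)\,[P_{\mu\mu}(L)+P_{ee}(L)]+P_{\mu\tau}(L)P_{\tau e}(L).$$

With two flavors the last term is absent, and $K_3\le1$ follows. With three it is present. For example, the cascade $\nu_\mu\to\nu_\tau\to\nu_e$ with equal rates $\Gamma$ gives

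$$p(t)=g(\Gamma t),\qquad g(x)=1-(1+x)e^{-x}=\frac{x^2}{2}-\frac{x^3}{3}+\dots\tag{2}$$

This has $K_3>1$ for small $\Gamma L$. The usual derivation of the LGtI prepares the system in the state that is later detected [3], which an appearance experiment does not do. Survival tests are unaffected, since $P_{\mu\mu}(2L)\ge P_{\mu\mu}(L)^2$ in every classical model.

***Sharp inequality.*** Define

$$x(t)=g^{-1}(p(t)),\qquad F_\lambda(p)=g\big(\lambda g^{-1}(p)\big).$$

**Theorem 1.** *In every classical model, $x(t)/t$ is non-increasing. Equivalently,*

$$p(\lambda L)\le F_\lambda(p(L))\qquad\text{for all }L>0,\ \lambda\ge1.\tag{3}$$

*Conversely, if $\lambda>1$ and $0<p_1<p_2\le F_\lambda(p_1)$, some classical model has $p(L)=p_1$ and $p(\lambda L)=p_2$. In particular,*

$$K_3\le\tfrac12+\ln2\approx1.193,\tag{4}$$

*with equality for the cascade (2) at $\Gamma L=\ln2$.*

*Proof.* By continuity it suffices to prove Eq. (3) when all six rates are positive.

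*Step 1: solution of the rate equations.* Let $q_i=\sum_{j\ne i}q_{ij}$. For $\{i,j,k\}=\{e,\mu,\tau\}$ put

$$b_i=q_jq_k-q_{jk}q_{kj}>0,\qquad \sigma=\sum_iq_i,\qquad \rho=\sum_ib_i.$$

The generator has characteristic polynomial $s(s^2+\sigma s+\rho)$, and its stationary probabilities are $b_i/\rho$. Set $a=q_{\mu e}$ and $b=b_e=q_{\mu e}q_\tau+q_{\mu\tau}q_{\tau e}$. By Cramer's rule, the Laplace transform of $p$ is $(as+b)/[s(s^2+\sigma s+\rho)]$. Hence

$$p(t)=a\,w(t)+b\int_0^tw(s)\,ds,\tag{5}$$

where $w''+\sigma w'+\rho w=0$, $w(0)=0$ and $w'(0)=1$. Let $t_*$ be the first positive zero of $w$, with $t_*=\infty$ if there is none.

*Step 2: comparison with a non-oscillating solution.* The polynomial $r^2-\sigma r+b$ is positive at $r=0$. At $r=q_\mu$ it equals $b-q_\mu(q_e+q_\tau)<0$. Its roots therefore satisfy $0<r_1<q_\mu<r_2$, so $a<r_2$. The function

$$w_0(t)=\frac{e^{-r_1t}-e^{-r_2t}}{r_2-r_1}$$

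solves the equation for $w$ with $\rho$ replaced by $b$. On $[0,t_*]$,

$$\big[e^{\sigma t}(w'w_0-ww_0')\big]'=-(\rho-b)\,e^{\sigma t}ww_0\le0.$$

Thus $v=w/w_0$ is non-negative and non-increasing on this interval, with $v(0)=1$.

*Step 3: baselines up to $t_*$.* Let $\xi_1,\xi_2$ be independent exponential variables of mean 1. Put $T_1=\xi_2/r_2$ and $T_2=T_1+\xi_1/r_1$. Then $T_2$ has density $bw_0$, and $\Pr(T_1\le t<T_2)=r_2w_0(t)$.

Fix $t$ and $\lambda\ge1$ with $\lambda t\le t_*$, and define

$$f(\xi)=\frac{a}{r_2}\,v(t)\,\mathbf 1[T_1\le t<T_2]+v(T_2)\,\mathbf 1[T_2\le t].$$

Then $0\le f\le1$, and Eq. (5) gives $\mathbb E f(\xi)=p(t)$. Since $v$ is non-increasing,

$$\mathbb E f(\xi/\lambda)=a\,v(t)\,w_0(\lambda t)+b\int_0^{\lambda t}v(s/\lambda)\,w_0(s)\,ds\ \ge\ p(\lambda t).$$

We now apply the Neyman-Pearson argument [20]. The sum $R=\xi_1+\xi_2$ has distribution function $g$. The density of $\xi/\lambda$ relative to that of $\xi$ is the non-increasing function $\ell(R)=\lambda^2e^{-(\lambda-1)R}$. With $x=x(t)$, we have pointwise

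$$\big(f-\mathbf 1[R\le x]\big)\big(\ell(R)-\ell(x)\big)\le0.$$

Take expectations and use $\mathbb Ef=g(x)$. This gives

$$p(\lambda t)\le\mathbb E[f\,\ell(R)]\le\mathbb E\big[\ell(R)\,\mathbf 1[R\le x]\big]=g(\lambda x).$$

So $x(t)/t$ is non-increasing up to $t_*$.

*Step 4: baselines beyond $t_*$.* A finite $t_*$ requires $\omega^2\equiv\rho-\sigma^2/4>0$, and then $t_*=\pi/\omega$. Put $z=\sigma/(2\omega)$ and $k=e^{-\pi z}$.

Since $b_i$ is at most the product of the other two exit rates,

$$\rho\le q_eq_\mu+q_\mu q_\tau+q_\tau q_e\le\frac{\sigma^2}{3},\qquad \rho-b_i\le q_i(\sigma-q_i)\le\frac{\sigma^2}{4}.$$

The first inequality gives $z\ge\sqrt3$. The second gives $b_i\ge\omega^2$, so every stationary probability is at least $d\equiv\omega^2/\rho=1/(1+z^2)$. In particular, $p_\infty=b/\rho$ lies in $[d,1-d]$.

The difference $u=p-p_\infty$ obeys the same differential equation as $w$, so $u(t+t_*)=-k\,u(t)$. Also $|u|\le1$ and $|p'|\le\sigma$ for all $t$. For $nt_*\le t\le(n+1)t_*$ with $n\ge1$, it follows that

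$$\min(p,1-p)\ge d-k,\qquad t|p'|\le(n+1)k^n\sigma t_*\le4\pi zk.\tag{6}$$

The condition $(x/t)'\le0$ is equivalent to $tp'\le\psi(p)$, where $\psi(g(x))=x^2e^{-x}$. The function $\psi$ is concave because $d\psi/dp=2-x$. It vanishes at $p=0$ and $p=1$, and its maximum is $4e^{-2}>\frac12$. Hence $\psi(p)\ge\frac12\min(p,1-p)$.

By Eq. (6), it is enough to have $8\pi zk\le d-k$, that is,

$$(1+8\pi z)(1+z^2)e^{-\pi z}\le1.$$

The left side is below $0.78$ at $z=\sqrt3$. It decreases for larger $z$, because its logarithmic derivative is at most $1/z+1-\pi$. This proves Eq. (3).

*Step 5: converse.* Take $q_{\mu e}=(1-\gamma)\Gamma$, $q_{\mu\tau}=\gamma\Gamma$ and $q_{\tau e}=\Gamma$, with the other rates zero. Then

$$p(t)=1-(1+\gamma\Gamma t)e^{-\Gamma t}.$$

For each $\gamma\in[0,1]$, the condition $p(L)=p_1$ fixes $\Gamma$, continuously in $\gamma$. As $\gamma$ goes from 0 to 1, $p(\lambda L)$ goes from $1-(1-p_1)^\lambda$ to $F_\lambda(p_1)$. The remaining values above $p_1$ are reached by the two-flavor models $p(t)=p_\infty(1-e^{-\Gamma t})$, as $p_\infty$ decreases from 1 towards $p_1$.

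Finally, Eq. (3) gives $K_3\le1+2g(2x)-4g(x)$. The derivative of the right side is $4xe^{-x}(2e^{-x}-1)$. Its maximum is therefore at $x=\ln2$, where it equals $\frac12+\ln2$. ∎

We measure the violation by

$$\mathcal V=p(2L)-F_2(p(L)).\tag{7}$$

Suppose $p(L)>0$ and $K_3>1$, so that the probability rises. By Theorem 1, the two probabilities then have a classical explanation **if and only if** $\mathcal V\le0$. No test based on these two numbers can exclude more. Since $\mathcal V$ can be positive while $K_3<1.193$, Eq. (3) is stronger than Eq. (4).

## III. Formalism

We work at constant density, as in Ref. [14]. Let $m_0^2=|\Delta m_{31}^2|$, $\Delta=m_0^2/2E$ and

$$N=U\,\mathrm{diag}(m_1,m_2,m_3)\,U^\dagger/m_0,$$

where $U$ is the PMNS matrix in the standard parametrization. Scalar NSI replace $N$ by $N+\eta$, with $\eta$ Hermitian [11]. In the flavor basis,

$$H=\Delta\,G+A\,|e\rangle\langle e|,\qquad G=(N+\eta)^2,\tag{8}$$

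where $A$ is the matter potential. For antineutrinos, $G\to G^*$ and $A\to-A$.

The appearance probability is $p(t)=|\langle e|e^{-iHt}|\mu\rangle|^2$. For distinct eigenvalues $E_j$ of $H$, it has the known form [21]

$$p(t)=\Bigg|\sum_{j=1}^3e^{-iE_jt}\,\frac{(E_j-H_{\tau\tau})H_{e\mu}+H_{e\tau}H_{\tau\mu}}{\prod_{l\ne j}(E_j-E_l)}\Bigg|^2.\tag{9}$$

Two combinations of matrix elements will be needed:

$$h=\sqrt{|G_{e\mu}|^2+|G_{e\tau}|^2},\qquad J=\mathrm{Im}\,(G_{\mu e}G_{e\tau}G_{\tau\mu}).$$

The second is the CP-odd invariant, which is unaffected by the potential $A$ [22].

### A. Violation with scalar NSI

**Theorem 2.** *Let $\eta$ be any Hermitian matrix.*

*(a) Fix the energy, and let $G_{e\mu}\ne0$. Equation (3) is violated for every pair of distinct, sufficiently short baselines if*

$$J>-\tfrac{2\sqrt2}{3}\,|G_{e\mu}|^3.\tag{10}$$

*It holds for all such pairs under the reverse strict inequality. Moreover, whether or not $G_{e\mu}$ vanishes, neutrinos or antineutrinos violate Eq. (3) at short baselines unless $p\equiv0$.*

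*(b) Fix $L$ with $0<|A|L<\pi/2$, and let $G_{e\mu}\ne0$. As $E\to\infty$,*

$$K_3-1=C\cos(AL)+O(E^{-3}),\qquad \mathcal V=-C\sin^2\frac{AL}{2}+O(E^{-3}),\tag{11}$$

*where $C=16\,(\Delta/A)^2\,|G_{e\mu}|^2\sin^2(AL/2)$. At all sufficiently high energies, therefore, $K_3>1$ while a classical model reproduces both probabilities exactly.*

*Proof.* (a) Expanding the evolution operator gives

$$p(t)=|G_{e\mu}|^2\Delta^2t^2+J\Delta^3t^3+O(t^4).$$

Equation (2) gives $g^{-1}(p)=\sqrt{2p}+\frac23p+O(p^{3/2})$. Thus $x(t)/t$ is analytic near $t=0$, with

$$\frac{x(t)}{t}=\sqrt2\,|G_{e\mu}|\Delta+\left[\frac{J}{\sqrt2\,|G_{e\mu}|}+\frac23|G_{e\mu}|^2\right]\Delta^2t+O(t^2).$$

The bracket is positive exactly when Eq. (10) holds. Since $J$ changes sign for antineutrinos, at least one of the two beams satisfies Eq. (10).

If $G_{e\mu}=0$, then $x(t)/t=|G_{e\tau}G_{\tau\mu}|\Delta^2t/\sqrt2+O(t^2)$. This increases near $t=0$ unless $G_{e\tau}G_{\tau\mu}=0$. In that case $\nu_e$ or $\nu_\mu$ decouples, and $p\equiv0$.

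(b) Subtract $\Delta G_{ee}$ times the identity from $H$. Because $G\ge0$, we have $\|G-G_{ee}I\|\le\|G\|$. Let $c_e(t)$ be the electron amplitude of the evolved $|\mu\rangle$, and let $c_\perp(t)$ be its projection on the $\mu$–$\tau$ plane. The Schrödinger equation gives $\|c_\perp(s)-|\mu\rangle\|\le\Delta\|G\|s$ and

$$c_e(t)=-i\Delta\int_0^te^{-iA(t-s)}\big[G_{e\mu}c_\mu(s)+G_{e\tau}c_\tau(s)\big]ds.$$

Replacing $c_\perp$ by $|\mu\rangle$ and bounding the error, we obtain

$$\left|\sqrt{p(t)}-\frac{2\Delta|G_{e\mu}|}{|A|}\Big|\sin\frac{At}{2}\Big|\right|\le\frac12\,h\,\|G\|\,\Delta^2t^2.$$

Hence $p(L)=C/4+O(E^{-3})$ and $p(2L)=C\cos^2(AL/2)+O(E^{-3})$. Together with $F_2(p)=4p+O(p^{3/2})$, this gives Eq. (11). The last assertion follows from the converse in Theorem 1. ∎

The couplings enter Eq. (11) only through

$$\begin{aligned}G_{e\mu}={}&(N^2)_{e\mu}+(N_{ee}+N_{\mu\mu})\eta_{e\mu}+N_{\tau\mu}\eta_{e\tau}\\&+N_{e\tau}\eta_{\tau\mu}+N_{e\mu}(\eta_{ee}+\eta_{\mu\mu})+(\eta^2)_{e\mu}.\end{aligned}\tag{12}$$

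### B. Quantum ceiling and bounds on scalar NSI

Let $h_0$ be the value of $h$ at $\eta=0$. Then $m_0^2h_0$ is the standard deviation of $m_i^2$ with weights $|U_{ei}|^2$. It does not depend on $\theta_{23}$, $\delta_{CP}$, the density or the absolute mass scale.

**Theorem 3.** *For every $\eta$, energy and constant density,*

$$K_3\le\sqrt{9-8P_{ee}(L)}\le\sqrt{1+8\sin^2\min(h\Delta L,\pi/2)}.\tag{13}$$

*For each value of $P_{ee}$, some $\eta$ attains the first bound. If $K_3>1$, then*

$$\frac{1}{\Delta L}\arcsin\sqrt{\frac{K_3^2-1}{8}}-h_0\ \le\ \big(\|N\|+\|N|e\rangle\|\big)\|\eta\|+\tfrac12\|\eta\|^2.\tag{14}$$

*If only $\eta_{\alpha\beta}$ and its conjugate are nonzero, the right side of Eq. (14) can be replaced by $s_{\alpha\beta}|\eta_{\alpha\beta}|$, where*

$$s_{e\mu}^2=(N_{ee}+N_{\mu\mu})^2+|N_{\mu\tau}|^2,\qquad s_{e\tau}^2=(N_{ee}+N_{\tau\tau})^2+|N_{\mu\tau}|^2,$$

$$s_{\mu\mu}=|N_{e\mu}|,\qquad s_{\tau\tau}=|N_{e\tau}|,\qquad s_{ee}^2=s_{\mu\tau}^2=|N_{e\mu}|^2+|N_{e\tau}|^2.$$

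*Proof.* Let $S=e^{-iHL}$, and write $|S_{ee}|=\cos\theta$ and $|S_{e\mu}|=\sin\chi$, with both angles in $[0,\pi/2]$. Unitarity and the Cauchy-Schwarz inequality give

$$|(S^2)_{e\mu}|\le|S_{ee}S_{e\mu}|+|S_{e\mu}S_{\mu\mu}+S_{e\tau}S_{\tau\mu}|\le\cos\theta\sin\chi+\sin\theta\cos\chi.$$

Therefore

$$\begin{aligned}K_3&\le1+2\sin^2(\theta+\chi)-4\sin^2\chi\\&=(2-\cos2\theta)\cos2\chi+\sin2\theta\sin2\chi\le\sqrt{1+8\sin^2\theta}.\end{aligned}$$

This is the first bound. The energy spread of $|e\rangle$ is $h\Delta$, so the Mandelstam-Tamm inequality [23] gives $\theta\le h\Delta L$. This proves the second bound.

For sharpness, choose $\chi\in[0,\theta]$ with $\tan2\chi=\sin2\theta/(2-\cos2\theta)$. Take a real unit vector $|n\rangle$ in the $\mu$–$\tau$ plane with $\langle n|\mu\rangle\sin\theta=\sin\chi$. There is a unitary $S$ with

$$S\big(\cos\theta\,|e\rangle+\sin\theta\,|n\rangle\big)=|e\rangle,\qquad S|\mu\rangle=\sin\chi\,|e\rangle+\cos\chi\,|n\rangle,$$

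because the two input vectors and the two output vectors have the same inner product $\sin\chi$. It has $S_{ee}=\cos\theta$ and $(S^2)_{e\mu}=\sin(\theta+\chi)$, so it attains the bound. Write $S=e^{-iHL}$, and add a multiple of the identity to $H$ so that the matrix $G$ in Eq. (8) is positive. Then $\eta=\sqrt G-N$ realizes $S$ up to a phase.

To obtain Eq. (14), note that Eq. (13) bounds its left side by $h-h_0$. With $\Pi=I-|e\rangle\langle e|$, we have $h=\|\Pi G|e\rangle\|$, so

$$h-h_0\le\|\Pi(N\eta+\eta N)|e\rangle\|+\|\Pi\eta^2|e\rangle\|.$$

The first term is at most $(\|N\|+\|N|e\rangle\|)\|\eta\|$. The second is the standard deviation of an operator with spectrum in $[0,\|\eta\|^2]$, so it is at most $\|\eta\|^2/2$. For a single coupling, $\eta^2$ is diagonal and the second term vanishes. The first then equals $s_{\alpha\beta}|\eta_{\alpha\beta}|$ by direct multiplication. ∎

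Equation (14) is a lower bound on $\|\eta\|$. No upper bound exists at constant density without further assumptions on $\eta$, because $\eta=\sqrt{N^2+cI}-N$ leaves all probabilities unchanged for every $c>0$. A related use of Leggett-Garg violation, to bound the quantum Fisher information of stationary states from below, appears in Ref. [24].

## IV. Results and Discussion

We use the inputs of Ref. [14]: $L=1300$ km, $A=10^{-13}$ eV, normal ordering, and

$$\theta_{12}=33.4^\circ,\quad\theta_{13}=8.58^\circ,\quad\theta_{23}=42.23^\circ,\quad\delta_{CP}=232.04^\circ,$$

$$\Delta m_{21}^2=7.41\times10^{-5}\ \mathrm{eV}^2,\qquad\Delta m_{31}^2=2.507\times10^{-3}\ \mathrm{eV}^2.$$

We set $m_1=0$ in place of the $7.42\times10^{-5}$ eV used there. Then $AL=0.6588$ and $\Delta L=8.258\ \mathrm{GeV}/E$.

We compare standard oscillations (SO) with the benchmark $\eta_{e\tau}=-0.14+0.13i$ (SNSI). Its modulus, $0.191$, is within the $3\sigma$ limit $0.196$ adopted in Ref. [14]. The numbers below are evaluated directly from the formulas above, and the tables give the intermediate values.

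**Table I.** Matrix elements. The last two columns give $h_0=0.1468$ and $h=0.2951$.

| Entry | $N$ | $G$ (SO) | $G$ (SNSI) |
|---|---|---|---|
| $ee$ | 0.0732 | 0.03102 | 0.12128 |
| $\mu\mu$ | 0.5151 | 0.45430 | 0.45430 |
| $\tau\tau$ | 0.5836 | 0.54424 | 0.63450 |
| $e\mu$ | $0.0741i$ | $-0.05050+0.07747i$ | $-0.11166+0.13184i$ |
| $e\tau$ | $-0.1162+0.0816i$ | $-0.07562+0.08535i$ | $-0.16757+0.17074i$ |
| $\mu\tau$ | $0.4282-0.0093i$ | $0.47656-0.00160i$ | $0.48618+0.00878i$ |

**Table II.** Neutrino results from Eq. (9) at $\Delta L=2$, $1.5$ and $1$.

| $E$ (GeV) | Case | $E_jL$ | $p(L)$ | $p(2L)$ | $F_2(p(L))$ | $K_3$ | $\mathcal V$ |
|---|---|---|---|---|---|---|---|
| 4.13 | SO | 0.0400, 0.6563, 2.0216 | 0.0356 | 0.1006 | 0.1178 | 1.059 | $-0.017$ |
| 4.13 | SNSI | 0.0968, 0.6603, 2.3219 | 0.1089 | 0.2447 | 0.3082 | 1.054 | $-0.064$ |
| 5.51 | SO | 0.0302, 0.6474, 1.5255 | 0.0209 | 0.0778 | 0.0724 | 1.072 | $+0.005$ |
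| 5.51 | SNSI | 0.0731, 0.6322, 1.7686 | 0.0665 | 0.2178 | 0.2043 | 1.170 | $+0.013$ |
| 8.26 | SO | 0.0203, 0.6289, 1.0391 | 0.0093 | 0.0390 | 0.0338 | 1.041 | $+0.005$ |
| 8.26 | SNSI | 0.0491, 0.5886, 1.2311 | 0.0306 | 0.1202 | 0.1029 | 1.118 | $+0.017$ |

***Non-classicality.*** At 5.51 GeV the coupling raises $K_3$ by 9%, close to the enhancement reported in Ref. [14]. However, every value of $K_3$ in Table II is below $\frac12+\ln2$, so none of them alone excludes a classical model.

The sharp inequality decides each case. At 4.13 GeV, both pairs of probabilities have an exact classical explanation even though $K_3>1$. At 5.51 and 8.26 GeV none of the pairs has one, and scalar NSI multiply $\mathcal V$ by about 2.5 and 3.3, respectively. Theorem 2(b) shows that $\mathcal V$ becomes negative again at sufficiently high energy.

***Dependence on the couplings.*** In Eq. (12), the coefficients of $\eta_{e\mu}$, $\eta_{e\tau}$ and $\eta_{ee}$ have moduli $0.59$, $0.43$ and $0.07$. This accounts for the weak effect of $\eta_{ee}$ found in Ref. [14]. It also shows that, at high energy, $\eta_{e\mu}$ is more effective than $\eta_{e\tau}$ per unit coupling. The ranking of the two therefore depends on the ranges and phases assumed.

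The phase can reverse the effect. Changing the sign of our benchmark gives $h=0.030$, and Eq. (13) then forces $K_3<1.009$ at 5.51 GeV, below the SO value. In the convention of Eq. (8), this reversed sign is the one close to the phase $-43.2^\circ$ tabulated in Ref. [14]. We have not determined whether the difference is one of convention, and none of our results relies on the curves in that work.

***Bounds on the couplings.*** At 8.26 GeV, Eq. (13) gives $K_3<1.083$ for standard oscillations, whatever the values of $\theta_{23}$, $\delta_{CP}$ and the density. The benchmark value $K_3=1.118$ exceeds this ceiling. If it were observed, the left side of Eq. (14) would be $0.031$, which requires $\|\eta\|>0.025$.

For single couplings, Table I gives $s_{e\tau}=0.784$, $s_{e\mu}=0.728$ and $s_{\alpha\beta}<0.161$ for the other four. The same observation would then require

$$|\eta_{e\tau}|>0.039,\qquad|\eta_{e\mu}|>0.042,$$

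or a modulus above $0.19$ for any other coupling. It could not come from a single diagonal coupling within the ranges of Ref. [14], which extend only to $0.051$. Thus $K_3$ constrains scalar NSI even though standard oscillations already give $K_3>1$.

***Scope.*** Theorem 1 assumes that flavor is the complete classical state and that the rates are constant. Hidden states would weaken the bound. For example, a four-state cascade has $p(2L)/p(L)\to8$ at short distance.

The test needs two baselines at the same energy and density, although their ratio is arbitrary. DUNE has one far detector, so using its data alone would need an additional assumption relating energy to baseline. We make no claim about statistical significance.

## V. Conclusion

We have determined which rising appearance probabilities, at two baselines, admit a stationary classical description with three flavors. The boundary is Eq. (3), and the classical maximum of $K_3$ is $\frac12+\ln2$. An increase of $K_3$ above 1 is therefore not enough to establish non-classicality in this channel.

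For any scalar NSI that allow appearance, neutrinos or antineutrinos violate the sharp inequality at short baselines. At the DUNE baseline it is violated at the two higher energies of Table II, and an $\eta_{e\tau}$ within the adopted range increases the violation about threefold. The sharp quantum ceiling $K_3\le\sqrt{9-8P_{ee}}$ gives a separate test of the standard Hamiltonian, and exceeding the standard ceiling yields explicit lower bounds on the scalar couplings.
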